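\documentclass[11pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\renewcommand{\epsilon}{\varepsilon}
\renewcommand{\phi}{\varphi}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Op}{\operatorname{Op}}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}
\numberwithin{equation}{section}

\title[Nodal intersections with interior curves]{An elementary proof of the El-Hajj--Toth bound for nodal intersections with interior analytic curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\phi_\lambda$ run through a quantum ergodic sequence of Neumann or Dirichlet eigenfunctions of a bounded domain $\Omega\subset\R^2$, and let $n(\lambda,H)$ count the zeros of $\phi_\lambda$ on a compact analytic curve $H\subset\Omega$. El-Hajj and Toth proved that
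\[ n(\lambda,H)=O(\lambda) \]
when $\Omega$ is convex and piecewise analytic and $H$ has positive curvature. We give a short proof of this theorem and of their two-sided estimate for the holomorphic continuation of $\phi_\lambda|_H$. The tools are the Gaussian heat kernel, Cauchy's inequalities, the inverse function theorem and Jensen's formula. The proof needs no hypothesis on $\partial\Omega$, and it applies whenever $H$ is not a line segment.
\end{abstract}

\maketitle

\section{Introduction}

Let $\Omega\subset\R^2$ be a bounded domain, and let $\phi_\lambda$, $\lambda\ge1$, be an $L^2$-normalized solution of
\[
\begin{cases}
-\Delta\phi_\lambda=\lambda^2\phi_\lambda &\text{in }\Omega,\\
\partial_\nu\phi_\lambda=0\ \text{ or }\ \phi_\lambda=0&\text{on }\partial\Omega,
\end{cases}
\]
in the weak sense. The boundary condition will be used only through the identity $\|\nabla\phi_\lambda\|_{L^2}=\lambda$. Let $H=q(I)$ be an arc or a closed curve, where $I$ is a compact interval and $q:I\to\Omega$ is real analytic with $q'\neq0$. The problem is to bound
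\[ n(\lambda,H)=\#\{x\in H:\ \phi_\lambda(x)=0\}. \]

Toth and Zelditch \cite{TZ1} showed that $n(\lambda,H)=O(\lambda)$ in a piecewise analytic domain if $H$ is \emph{good}, meaning that $\|\phi_\lambda\|_{L^2(H)}\ge e^{-C\lambda}$. Some such condition is necessary, since infinitely many eigenfunctions of a disc vanish on a given diameter. The hard part is to verify it. This was done by Bourgain and Rudnick \cite{BR} for curved arcs on the flat torus, by Jung \cite{Ju} for geodesic circles and closed horocycles on hyperbolic surfaces, and by El-Hajj and Toth \cite{ET}, in a complexified form, for positively curved $H$ and quantum ergodic eigenfunctions of a convex domain.

We reprove all three theorems of \cite{ET}:
\begin{itemize}
\item[(i)] the intersection bound under the complexified goodness condition (Theorem \ref{thm1});
\item[(ii)] the intersection bound for quantum ergodic sequences, which is the main result (Theorem \ref{thm2});
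\item[(iii)] the exponential growth of such sequences on the complexified curve (Theorem \ref{thm3}).
\end{itemize}

Put $d(x)=\dist(x,\R^2\setminus\Omega)$. We shall see in Lemma \ref{heat} that $\phi_\lambda$ has a holomorphic continuation $\phi^\C_\lambda$ to
\[ \Omega^\C=\{x+iy\in\C^2:\ |y|<d(x)\}. \]
Call $\epsilon>0$ \emph{admissible} if $q$ continues holomorphically to a neighbourhood of the rectangle $R_\epsilon=I+i[-\epsilon,\epsilon]$ and the tube $H^\C_\epsilon=q(R_\epsilon)$ lies in $\Omega^\C$. The inclusion holds as soon as $2\epsilon\max_{R_\epsilon}|q'|<\dist(H,\partial\Omega)$, so all the radii allowed in \cite[Proposition 2.1]{ET} are admissible. We write
\[ u_\lambda(t)=\phi_\lambda^\C(q(t)). \]

\begin{theo}\label{thm1}
Let $\epsilon$ be admissible and $C_0\ge0$. Every eigenfunction with
\begin{equation}\label{good}
\max_{R_\epsilon}|u_\lambda|\ge e^{-C_0\lambda}
\end{equation}
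satisfies $n(\lambda,H)\le C(1+C_0)\lambda$, where $C$ depends only on $\Omega$, $q$ and $\epsilon$.
\end{theo}

For $a\in C_0^\infty(\Omega\times\R^2)$ and $h=\lambda^{-1}$ set
\[ \Op_h(a)f(x)=\Big(\frac{\lambda}{2\pi}\Big)^2\int_{\R^2}\int_\Omega e^{i\lambda(x-w)\cdot\xi}\,a(x,\xi)f(w)\,dw\,d\xi. \]
A sequence of eigenfunctions with $\lambda\to\infty$ is \emph{quantum ergodic} (QE) if, for all such $a$,
\begin{equation}\label{QE}
\langle\Op_h(a)\phi_\lambda,\phi_\lambda\rangle\longrightarrow\int_{S^*\Omega}a\,d\mu,
\end{equation}
with $\mu$ the normalized Liouville measure on $S^*\Omega=\Omega\times S^1$. In a piecewise smooth ergodic billiard, every orthonormal eigenbasis has a QE subsequence of density one \cite{ZZ}.

\begin{theo}\label{thm2}
Suppose that $H$ is not a line segment. There is a constant $C_{\Omega,H}$ such that all but finitely many terms of any QE sequence satisfy
\[ n(\lambda,H)\le C_{\Omega,H}\,\lambda. \]
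\end{theo}

Segments have to be excluded: the eigenfunctions of a stadium that are odd across an axis have density $1/2$, so they contain a QE sequence.

The growth of $u_\lambda$ is governed by the weight
\[ S(t)=|\Im q(t)|. \]
The weight in \cite{ET} is defined differently, as a maximum over $\partial\Omega$, and we check in \S\ref{weight} that the two are equal. For $0<\delta<\epsilon$ let
\[ M_H(\epsilon)=\max_{R_\epsilon}S,\qquad m_H(\epsilon-\delta)=\min_{I+i[\epsilon-\delta,\epsilon]}S. \]
Every sufficiently small $\epsilon$ is admissible and satisfies
\begin{equation}\label{small}
2M_H(\epsilon)<\min_{t\in R_\epsilon}d(\Re q(t)).
\end{equation}

\begin{theo}\label{thm3}
Suppose that $H$ is not a line segment, that $\epsilon$ is admissible and satisfies \eqref{small}, and that $(\phi_\lambda)$ is a QE sequence. There are constants $\lambda_0$ and $C_2$, and for each $\delta\in(0,\epsilon)$ a constant $C_1>0$, such that the terms with $\lambda\ge\lambda_0$ satisfy
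\[ C_1e^{\lambda m_H(\epsilon-\delta)}\le\max_{R_\epsilon}|u_\lambda|\le C_2\lambda^{1/2}e^{\lambda M_H(\epsilon)}. \]
Moreover, $\lambda^{-1}\log\max_{R_\epsilon}|u_\lambda|\to M_H(\epsilon)$.
\end{theo}

Below, $c$ and $C$ are positive constants independent of $\lambda$. On $\C^2$ the product $z\cdot w=z_1w_1+z_2w_2$ is bilinear, and $|z|$ is the Hermitian norm.

\subsection{Outline of the proof of Theorem \ref{thm1}}
Duhamel's formula expresses $\phi_\lambda^\C$ as a Gaussian integral of $\phi_\lambda$, up to an exponentially small error. This gives $|u_\lambda|\le e^{C\lambda}$, and Jensen's formula then counts the zeros.

\subsection{Outline of the proofs of Theorems \ref{thm2} and \ref{thm3}}
We need a lower bound on $H^\C_\epsilon$ for
\[ W_\lambda(z)=e^{-\lambda|\Im z|}\,|\phi_\lambda^\C(z)|. \]
The same Gaussian integral shows that, for a QE sequence, $W_\lambda$ cannot be $o(\lambda^{-1})$ on an \emph{open} subset of $\C^2$ near $H$. Two observations carry this over to the complex curve. First, the Helmholtz equation makes $W_\lambda$ vary slowly along the complex line through $z$ with direction $\Im z$. Second, curvature makes $H_\epsilon^\C$ transverse to these lines, so those which start on $H^\C_\epsilon$ fill an open set. If $W_\lambda$ were too small on the curve, it would be too small on that open set.

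\subsection{Relation to earlier work}
We keep from \cite{ET} the idea of proving goodness by a weighted lower bound away from the real curve. There the bound is obtained from complexified layer potentials. A normal form at the glancing set and steepest descent reduce it to a statement about a pseudodifferential operator on $\partial\Omega$, to which quantum ergodicity of boundary values is applied, and corners are treated separately. None of these steps is needed here, and no result of \cite{ET} is used.

We know of no other proof of Theorem \ref{thm2}. On closed manifolds, Toth and Zelditch \cite{TZ2} obtain goodness along subsequences of large density under dynamical assumptions on $H$. Toth and Xiao \cite{TX} bound complexified QE eigenfunctions from below on real hypersurfaces of a Grauert tube, whereas $H^\C_\epsilon$ has real codimension two. Wu and Xiao \cite{WX} show that curvature alone does not imply goodness on a general analytic surface.

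Several of our ingredients are known. Counting zeros by Jensen's formula is the method of \cite{DF,TZ1}. The use of the continued heat kernel as an FBI transform goes back to Segal and Bargmann; see \cite{GLS,TX} for closed manifolds, and \cite{SW} for continuation from a domain. Lemma \ref{open} is a local version of Zelditch's theorem that QE eigenfunctions have maximal growth in the Grauert tube \cite{Z1}. Lemma \ref{transport} rests on the conjugation familiar from paraxial optics. It is an elementary relative of the invariance along complexified geodesics that Zelditch \cite{Z2} proved with Toeplitz operators. Our contribution is the argument of Section \ref{last}, which turns this invariance into a lower bound on a transverse complex curve.

\section{Analytic continuation by the heat kernel}

\subsection{A Gaussian formula for the continuation}
Throughout, $z=x+iy$ with $x,y\in\R^2$.

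\begin{lem}\label{heat}
The function $\phi_\lambda$ continues holomorphically to $\Omega^\C$. Uniformly for $(z,s)$ in a compact subset of $\{s>0,\ |y|^2+s^2<d(x)^2\}$,
\begin{equation}\label{gauss}
\phi_\lambda^\C(z)=\frac{\lambda e^{\lambda s/2}}{2\pi s}\int_\Omega e^{-\lambda(z-w)\cdot(z-w)/(2s)}\phi_\lambda(w)\,dw+O(e^{-c\lambda}).
\end{equation}
\end{lem}

\begin{proof}
Fix $\eta>0$, and for $s>0$ let $U_{s,\eta}=\{z:\ |y|^2+s^2+2\eta<d(x)^2\}$. Choose $\chi\in C_0^\infty(\Omega)$ equal to $1$ outside so thin a collar of $\partial\Omega$ that $|x-w|^2\ge d(x)^2-\eta$ for all $x\in\Omega$ and $w\in\supp(1-\chi)$. The function
\[ f=(\Delta+\lambda^2)(\chi\phi_\lambda)=2\nabla\chi\cdot\nabla\phi_\lambda+\phi_\lambda\Delta\chi \]
is supported in $\supp(1-\chi)$, and $\|f\|_{L^1}\le C\lambda$. Let
\[ E_\sigma(z)=\frac1{4\pi\sigma}\exp\Big(\sigma\lambda^2-\frac{z\cdot z}{4\sigma}\Big), \]
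which is $e^{\sigma\lambda^2}$ times the heat kernel. Since $\chi\phi_\lambda\in C_0^\infty(\R^2)$, we have $\partial_\sigma\big(E_\sigma*(\chi\phi_\lambda)\big)=E_\sigma*f$. Integrating up to $\sigma_0=s/(2\lambda)$ gives
\begin{equation}\label{duhamel}
\chi\phi_\lambda=E_{\sigma_0}*(\chi\phi_\lambda)-\int_0^{\sigma_0}E_\sigma*f\,d\sigma\qquad\text{on }\R^2.
\end{equation}
If $z\in U_{s,\eta}$, $w\in\supp(1-\chi)$ and $0<\sigma\le\sigma_0$, then $2\sigma\lambda\le s\le\max d$, and so
\begin{equation}\label{tail}
|E_\sigma(z-w)|=\frac1{4\pi\sigma}\exp\frac{(2\sigma\lambda)^2+|y|^2-|x-w|^2}{4\sigma}\le\frac{e^{-\eta/(4\sigma)}}{4\pi\sigma}\le Ce^{-c\lambda},
\end{equation}
with constants depending only on $\eta$ and $\Omega$. Hence the right side of \eqref{duhamel} is holomorphic on $U_{s,\eta}$. It equals $\phi_\lambda$ at the real points of this set, where $\chi=1$. The sets $U_{s,\eta}$ cover $\Omega^\C$, and each contains with $x+iy$ the segment from $x+iy$ to $x$, so these continuations agree on overlaps.

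By \eqref{tail}, deleting the $\sigma$-integral and the cutoff $\chi$ from the right side of \eqref{duhamel} changes it by $O(e^{-c\lambda})$. What remains is the main term of \eqref{gauss}.
\end{proof}

Applying Cauchy--Schwarz to \eqref{gauss}, we get with the same uniformity
\begin{equation}\label{upper}
|\phi_\lambda^\C(z)|\le C\lambda^{1/2}\exp\Big(\lambda\,\frac{s^2+|y|^2}{2s}\Big).
\end{equation}
Let $\Omega^*=\{z:\ 0<2|y|<d(x)\}$. Taking first $s$ small and fixed, and then $s=|y|$, gives
\begin{align}
|\phi_\lambda^\C|&\le e^{C\lambda}&&\text{on compact subsets of }\Omega^\C,\label{crude}\\
W_\lambda&\le C\lambda^{1/2}&&\text{on compact subsets of }\Omega^*.\label{Wupper}
\end{align}

\subsection{The weight function}\label{weight}
This subsection serves only to match Theorem \ref{thm3} with its statement in \cite{ET}. Let $q(t)=x+iy\in\Omega^\C$. The weight used there is $\max_{r\in\partial\Omega}\Re(i\rho)$, where $\rho^2=(q(t)-r)\cdot(q(t)-r)$ and $\Re\rho>0$. For every $r$,
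\[ 2(\Im\rho)^2=|\rho^2|-\Re(\rho^2)\le(|x-r|^2+|y|^2)-(|x-r|^2-|y|^2)=2|y|^2. \]
If $y\ne0$ and $r$ lies on the ray from $x$ in the direction $y$, then $\rho=|x-r|-i|y|$. So the maximum is $|y|=S(t)$. Since $S(\bar t)=S(t)$, the number $M_H(\epsilon)$ is also the maximum over the upper half of $R_\epsilon$, as in \cite{ET}.

Finally, Taylor's formula gives
\begin{equation}\label{taylor}
\Im q(\alpha+i\beta)=\beta q'(\alpha)-\tfrac16\beta^3q'''(\alpha)+O(|\beta|^5).
\end{equation}
If $q$ has unit speed and curvature $\kappa_H$, then $q'\cdot q'''=-\kappa_H^2$, and we recover the expansion $S(\alpha+i\beta)=\beta+\frac16\kappa_H^2(\alpha)\beta^3+O(\beta^5)$ for $\beta>0$.

\section{Proof of Theorem \ref{thm1}}

Choose an open rectangle $R'\supset R_\epsilon$ such that $q$ is holomorphic near $\overline{R'}$ and $q(\overline{R'})\subset\Omega^\C$. By \eqref{crude}, $|u_\lambda|\le e^{C\lambda}$ on $R'$. By \eqref{good}, $|u_\lambda(t_\lambda)|\ge e^{-C_0\lambda}$ at some $t_\lambda\in R_\epsilon$.

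A fixed conformal map from $R'$ onto the unit disc sends $R_\epsilon$ into $\{|\zeta|\le r\}$ for some $r<1$. Follow it by an automorphism of the disc, so that $t_\lambda$ goes to $0$. The image of $R_\epsilon$ then lies in $\{|\zeta|\le r_1\}$, where $r_1=2r/(1+r^2)<1$ is independent of $\lambda$. Each zero of $\phi_\lambda$ on $H$ comes from a zero of $u_\lambda$ in $R_\epsilon$, so Jensen's formula gives
\[ n(\lambda,H)\log\frac1{r_1}\le\log\sup_{R'}|u_\lambda|-\log|u_\lambda(t_\lambda)|\le(C+C_0)\lambda. \]
This proves the theorem. \qed

\section{Proofs of Theorems \ref{thm2} and \ref{thm3}}

Both theorems follow from the next proposition, which is proved in Section \ref{last}.

\begin{prop}\label{key}
Under the hypotheses of Theorem \ref{thm3}, for every open disc $V\subset R_\epsilon$ there is $c>0$ such that, for large $\lambda$,
\[ \sup_{t\in V}e^{-\lambda S(t)}|u_\lambda(t)|\ge c\lambda^{-1}. \]
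\end{prop}

\begin{proof}[Proof of Theorem \ref{thm3}]
Write $M=M_H(\epsilon)$, which is positive by \eqref{taylor}. The upper bound is \eqref{upper} with $s=M$, a choice permitted by \eqref{small}. Given $\eta>0$, apply Proposition \ref{key} to a disc on which $S>M-\eta$. For large $\lambda$ this gives $\max_{R_\epsilon}|u_\lambda|\ge c\lambda^{-1}e^{\lambda(M-\eta)}$. Hence $\lambda^{-1}\log\max_{R_\epsilon}|u_\lambda|\to M$. In particular there is $\lambda_0$ with
\begin{equation}\label{one}
\max_{R_\epsilon}|u_\lambda|\ge1\qquad(\lambda\ge\lambda_0).
\end{equation}
The function $S^2$ is real analytic and nonconstant, so it is not constant on $I+i[\epsilon-\delta,\epsilon]$. Thus $m_H(\epsilon-\delta)<M$, and the lower bound holds with $C_1=1$ for all but finitely many terms. By \eqref{one}, it holds for all $\lambda\ge\lambda_0$ after $C_1$ is decreased.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
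Fix an admissible $\epsilon$ satisfying \eqref{small}. By \eqref{one}, Theorem \ref{thm1} applies with $C_0=0$ to all terms with $\lambda\ge\lambda_0$.
\end{proof}

\section{Lower bounds for $W_\lambda$ on open sets}

Quantum ergodicity enters only through the following lemma.

\begin{lem}\label{open}
Let $(\phi_\lambda)$ be QE, and let $U\subset\Omega^*$ be open and nonempty. Then $\sup_UW_\lambda\ge c\lambda^{-1}$ for large $\lambda$.
\end{lem}

\begin{proof}
Write some point of $U$ as $x_0-is\xi_0$, with $s>0$ and $|\xi_0|=1$. Choose $a\ge0$ in $C_0^\infty(\Omega\times\R^2)$ with $a(x_0,\xi_0)>0$, and with support so small that on it $x-is\xi\in U$ and $s^2|\xi|^2+s^2<d(x)^2$. Put
\[ T_\lambda(x,\xi)=\int_\Omega e^{i\lambda(x-w)\cdot\xi}\,e^{-\lambda|x-w|^2/(2s)}\,\phi_\lambda(w)\,dw. \]
On $\supp a$, formula \eqref{gauss} reads
\[ \phi_\lambda^\C(x-is\xi)=\frac{\lambda}{2\pi s}\,e^{\lambda s(1+|\xi|^2)/2}\,T_\lambda(x,\xi)+O(e^{-c\lambda}). \]
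Since $s(1+|\xi|^2)/2\ge|s\xi|$, it follows that
\begin{equation}\label{Tbound}
|T_\lambda|\le C\lambda^{-1}\sup_UW_\lambda+Ce^{-c\lambda}\qquad\text{on }\supp a.
\end{equation}

The Fourier transform of $a(x,\cdot)$ decays rapidly, uniformly in $x$, so the kernel of $\Op_h(a)$ is bounded by $C\lambda^2(1+\lambda|x-w|)^{-5}$. Multiply this kernel by $e^{-\lambda|x-w|^2/(2s)}$. Because $0\le1-e^{-v}\le v$ for $v\ge0$, it changes by at most $C\lambda(1+\lambda|x-w|)^{-3}$, a function of $x-w$ with integral $O(\lambda^{-1})$. Young's inequality therefore gives
\[ \Op_h(a)\phi_\lambda(x)=\Big(\frac\lambda{2\pi}\Big)^2\int a(x,\xi)\,T_\lambda(x,\xi)\,d\xi+O_{L^2}(\lambda^{-1}). \]
Together with \eqref{Tbound}, this yields
\[ |\langle\Op_h(a)\phi_\lambda,\phi_\lambda\rangle|\le C\lambda\sup_UW_\lambda+C\lambda^{-1}. \]
By \eqref{QE}, the left side tends to $\int a\,d\mu>0$.
\end{proof}

\section{Transport along complex lines: Proof of Proposition \ref{key}}\label{last}

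For $z\in\Omega^*$ let $\omega(z)=\Im z/|\Im z|$, a real unit vector.

\subsection{Slow variation of $W_\lambda$}

\begin{lem}\label{transport}
Let $z\in\Omega^*$ and $\omega=\omega(z)$, and let $\tau\in\C$ satisfy $|\tau|\le|\Im z|/2$. Suppose that the closed $\lambda^{-1/2}$-neighbourhood $N$ of the segment $[z,z+\tau\omega]$ lies in $\Omega^\C$. Then
\[ W_\lambda(z+\tau\omega)\le W_\lambda(z)+2e^{1/|\Im z|}\,|\tau|\max_NW_\lambda. \]
\end{lem}

\begin{proof}
For $\zeta\in\Omega^\C$ let $F(\zeta)=e^{i\lambda\omega\cdot\zeta}\phi_\lambda^\C(\zeta)$, so that
\[ |F(\zeta)|=e^{\lambda(|\Im\zeta|-\omega\cdot\Im\zeta)}\,W_\lambda(\zeta). \]
The equation $(\partial_1^2+\partial_2^2+\lambda^2)\phi_\lambda^\C=0$, with holomorphic derivatives, holds on $\Omega^\C$ by continuation. In terms of $F$ it says
\begin{equation}\label{paraxial}
2i\lambda\,\omega\cdot\nabla F=\partial_1^2F+\partial_2^2F.
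\end{equation}

Let $p$ be a point of the segment. Then $\Im p=b\omega$ with $b\ge|\Im z|/2$, and so $|F(p)|=W_\lambda(p)$. If $|\zeta-p|\le\lambda^{-1/2}$ and $y=\Im\zeta$, then
\[ 2b\,(|y|-\omega\cdot y)=|y-b\omega|^2-(|y|-b)^2\le\lambda^{-1}. \]
Hence $|F|\le A:=e^{1/|\Im z|}\max_NW_\lambda$ on the ball of radius $\lambda^{-1/2}$ about $p$. Cauchy's inequality gives $|\partial_j^2F(p)|\le2\lambda A$ for $j=1,2$, and \eqref{paraxial} then gives $|\omega\cdot\nabla F(p)|\le2A$. Integrating along the segment proves the lemma.
\end{proof}

\subsection{Transversality}

\begin{lem}\label{transverse}
If $H$ is not a line segment, then $q'(t)$ and $\Im q(t)$ are linearly independent over $\C$ for all $t$ in a dense subset of $R_\epsilon$.
\end{lem}

\begin{proof}
The function $D(t)=\det(q'(t),\Im q(t))$ is real analytic. From \eqref{taylor} and $q'(\alpha+i\beta)=q'(\alpha)+i\beta q''(\alpha)+O(\beta^2)$ we get
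\[ D(\alpha+i\beta)=-i\beta^2\det(q'(\alpha),q''(\alpha))+O(|\beta|^3). \]
The determinant on the right is nonzero wherever the curvature is. So $D$ is not identically zero, and it cannot vanish on an open set.
\end{proof}

\subsection{Proof of Proposition \ref{key}}
Choose $t_0\in V$ as in Lemma \ref{transverse}. Then $z_0=q(t_0)$ is not real, so it lies in $\Omega^*$ by \eqref{small}. The map
\[ \Psi(t,\tau)=q(t)+\tau\,\omega(q(t)) \]
is smooth near $(t_0,0)\in\C^2$. Its real differential there is $(\dot t,\dot\tau)\mapsto\dot t\,q'(t_0)+\dot\tau\,\omega(z_0)$, which is invertible. So $\Psi$ restricts to a diffeomorphism from a neighbourhood $P$ of $(t_0,0)$ onto a neighbourhood of a closed ball $B\subset\Omega^*$ centred at $z_0$. Let $L$ be a Lipschitz constant for $\Psi^{-1}$ on $B$.

Set $P_r=\{|t-t_0|\le r,\ |\tau|\le r\}$ and $K_r=\Psi(P_r)$. Fix $r_0>0$, independent of $\lambda$, so small that $P_{r_0}\subset P$, that $K_{r_0}$ lies in the interior of $B$, and that
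\begin{equation}\label{r0}
t\in V,\qquad r_0\le\tfrac12S(t),\qquad 2e^{1/S(t)}r_0\le\tfrac12\qquad\text{whenever }|t-t_0|\le r_0.
\end{equation}
Define
\[ \gamma=\sup_{t\in V}W_\lambda(q(t)),\qquad g(r)=\max_{K_r}W_\lambda,\qquad\ell=L\lambda^{-1/2}. \]
We must show that $\gamma\ge c\lambda^{-1}$.

Let $\lambda$ be large and $0<r\le r_0-\ell$. The closed $\lambda^{-1/2}$-neighbourhood of $K_r$ lies in $B$, and hence in $K_{r+\ell}$. For $(t,\tau)\in P_r$, the segment from $q(t)$ to $\Psi(t,\tau)$ lies in $K_r$. Lemma \ref{transport} with $z=q(t)$, together with \eqref{r0}, therefore gives
\[ g(r)\le\gamma+\tfrac12\,g(r+\ell). \]
Start at $r=r_0/2$ and apply this inequality $k=\lfloor r_0\lambda^{1/2}/(2L)\rfloor$ times. Since $g$ is nondecreasing,
\[ g(r_0/2)\le2\gamma+2^{-k}g(r_0). \]
The set $K_{r_0/2}$ contains a fixed open neighbourhood of $z_0$, so the left side is at least $c\lambda^{-1}$ by Lemma \ref{open}. By \eqref{Wupper}, the last term is at most $C2^{-k}\lambda^{1/2}=o(\lambda^{-1})$. Thus $\gamma\ge\frac c4\lambda^{-1}$ for large $\lambda$. \qed

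\medskip
This completes the proofs of Theorems \ref{thm1}--\ref{thm3}.

\section{Distribution of the complex zeros}

A remark in the introduction of \cite{ET} leaves open the limiting distribution of the zeros of $u_\lambda$ in the whole tube. Since Proposition \ref{key} holds on every disc, the potential-theoretic argument used in \cite{Z1,Z2} determines it.

\begin{cor}
Under the hypotheses of Theorem \ref{thm3}, $\lambda^{-1}\log|u_\lambda|\to S$ in $L^1_{\mathrm{loc}}$ on the interior of $R_\epsilon$. Consequently, counting multiplicities,
\[ \frac1\lambda\sum_{u_\lambda(t)=0}\delta_t\longrightarrow\frac1{2\pi}\Delta S \]
there, in the sense of distributions.
\end{cor}

\begin{proof}
We use \cite[Theorem 4.1.9]{Ho}. It states that a sequence of subharmonic functions on a connected open set, locally uniformly bounded above, either tends to $-\infty$ locally uniformly or has a subsequence $v_j$ converging in $L^1_{\mathrm{loc}}$ to a subharmonic function $v$. In the latter case $\limsup_j\sup_K(v_j-f)\le\sup_K(v-f)$ for every compact $K$ and continuous $f$.

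The functions $\lambda^{-1}\log|u_\lambda|$ are uniformly bounded above by \eqref{crude}, and Proposition \ref{key} rules out the first alternative for every subsequence. Let $v$ be any subsequential limit. Since $S>0$ almost everywhere, \eqref{Wupper} gives $v\le S$ almost everywhere. Proposition \ref{key} gives $\sup_K(v-S)\ge0$ for every closed disc $K$, so $v\ge S$ by upper semicontinuity. Hence $v=S$ almost everywhere, and the whole sequence converges. Applying $\frac1{2\pi}\Delta$ gives the second assertion.
\end{proof}

\end{document}
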